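\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{Example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\ps}{\mathsf p}
\newcommand{\ms}{\mathsf m}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Kac's theorem for Brauer configuration algebras]
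{Kac's theorem for Brauer configuration algebras: A generalization of strings and bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G20, 16G60, 16D50, 05E05}
\keywords{Brauer configuration algebra, special multiserial algebra, wild representation type, Kac polynomial, strings and bands}

\begin{abstract}
We prove an analogue of Kac's theorem for all Brauer configuration algebras, most of which are wild. To a Brauer configuration we attach finite graphs, called admissible diagrams, whose vertices carry roots of star-shaped quivers. For a Brauer graph these are the strings and the powers of bands. In every characteristic, the diagrams determine the dimension vectors of the indecomposable modules, the number of parameters on which these modules depend, and the number of families with that many parameters. Over $\F_q$, the absolutely indecomposable modules are counted by an explicit polynomial in $q$. Finally, the number of such modules with a prescribed top and socle is independent of the orientation of the configuration.
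\end{abstract}

\maketitle

\section*{Introduction}

A finite dimensional algebra over an algebraically closed field is tame or wild \cite{Dr}, and in the tame case one can hope to list its indecomposable modules. For Brauer graph algebras such a list is classical. Apart from the projective modules it consists of string and band modules, and both kinds can be read off the graph \cite{GP,DF,WW,BR}.

For a wild algebra no list is expected, and the model for what can be achieved is Kac's theorem on quivers \cite{K1,K2}. It identifies the dimension vectors of the indecomposable representations and gives the number of parameters on which they depend. It also shows that the absolutely indecomposable representations over $\F_q$ are counted by a polynomial which is independent of the orientation. No such theorem holds for arbitrary relations, since every projective variety is a moduli space of indecomposable modules \cite{Hi}. The extensions known to us stay close to hereditary categories. For instance, counting polynomials exist for canonical algebras \cite{PS} and for representations subject to certain nilpotency conditions \cite{BSV}; see also \cite{DH}.

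Green and Schroll introduced Brauer configuration algebras as a mostly wild generalization of Brauer graph algebras \cite{GS1}. They expected the configuration to govern the representation theory in the way a Brauer graph does, and they confirmed this for projective and uniserial modules. They later proved that all modules are multiserial and that, over an algebraically closed field, these algebras are exactly the symmetric special multiserial algebras \cite{GS2}. Duffield studied their representation type and certain tubes of string modules \cite{Du1,Du2}. If the radical has cube zero, Kac's theorem applies to the separated quiver. For a general configuration, as far as we know, even the dimension vectors of the indecomposable modules have not been determined.

In this paper we confirm the expectation of Green and Schroll in the sense of Kac, for every Brauer configuration.

The idea is to regard a string or a band as a bipartite graph. Its vertices are the peaks and deeps, and its edges are the paths joining them. In a \emph{diagram} we allow any bipartite graph of this kind and let the peaks and deeps have arbitrary rank. Each vertex then defines a dimension vector for a star-shaped quiver, with one arm for each nontruncated vertex of a polygon. A connected diagram $G$ is \emph{admissible} if these vectors are roots once its rigid leaves have been pruned. We let $\pi(G)$ be the first Betti number of $G$ plus the numbers of parameters of these roots. There are finitely many diagrams of each dimension vector, and their definition does not involve the field.

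Our main results are the following. Let $\Lambda$ be the algebra of a Brauer configuration $\Gamma$, and let $d$ be a dimension vector of total dimension at least two. Modules and diagrams are always counted up to isomorphism.

{\bf Theorem A.} \emph{Let the ground field be algebraically closed, of any characteristic.
\begin{enumerate}
\item There is a nonprojective indecomposable $\Lambda$-module of dimension vector $d$ if and only if there is an admissible diagram of dimension vector $d$.
\item The number of parameters of these modules is the maximum of $\pi(G)$ over these diagrams.
\item The number of families with this many parameters is the number of diagrams attaining the maximum.
\end{enumerate}}

{\bf Theorem B.} \emph{There is a polynomial $N_d\in\Z[q]$, depending only on $\Gamma$ and $d$, which counts the nonprojective absolutely indecomposable $\Lambda$-modules of dimension vector $d$ over every finite field $\F_q$. It is the sum, over the admissible diagrams $G$ of dimension vector $d$, of explicit polynomials $c_G$ built from $H_1(G,\Q)$ and the Kac polynomials of star-shaped quivers.}

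Changing the orientation of $\Gamma$ can change even the quiver of $\Lambda$ \cite[Section 2.1]{GS1}. Nevertheless, Kac's independence of orientation has a counterpart.

{\bf Corollary C.} \emph{The number of absolutely indecomposable $\Lambda$-modules over $\F_q$ with a given top and a given socle does not depend on the orientation of $\Gamma$.}

Theorem A(3) is an equality of numbers; we do not give normal forms for the families. In contrast with the case of quivers \cite{HLR2}, the polynomial $N_d$ can have negative coefficients (Example~\ref{ex-neg}).

We prove Theorems A and B for all monomial special multiserial algebras. They therefore also cover $n$ nilpotent matrices with $x_ix_j=0$ for $i\ne j$. This problem was solved by Gelfand and Ponomarev for $n=2$ \cite{GP} and is wild for $n\geq3$.

Several of our tools come from earlier work. The filtrations of Section~\ref{sec-flags} are the first step of the functorial filtration method \cite{GP,BR}, and they lead to a wild version of bunches of chains \cite{NR,Bo}. Counting objects together with a nilpotent endomorphism follows \cite{Hua,Sch,Moz}. The use of Hall--Littlewood functions and symmetric group characters to assemble Kac polynomials is due to Hausel, Letellier and Rodriguez-Villegas \cite{HLR1,HLR2}. Our sum over graphs is a form of the Wick expansion of Getzler and Kapranov \cite{GK}, and a different link between Kac polynomials and connected graphs appears in \cite{HR}. The terms of this sum can have negative leading coefficients, so the main point in Theorem A is to exclude cancellation in the top degree.

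Section~\ref{sec-diagrams} introduces admissible diagrams and two running examples. Section~\ref{sec-flags} replaces modules by systems of flags, and Section~\ref{sec-count} counts these over finite fields. In Section~\ref{sec-kac} we determine the leading term of the count and deduce the results above.

\section{Admissible diagrams}\label{sec-diagrams}

This section sets up the combinatorics that replaces strings and bands. Modules are finite dimensional right modules, and paths are composed from left to right.

\subsection{Monomial special multiserial algebras}

Fix a finite quiver $Q$ and a finite set $\cP$ of paths of positive length. We assume that $\cP$ contains all arrows, is closed under taking subpaths of positive length, and satisfies the following condition.
\begin{enumerate}
\item[(M)] For each arrow $a$, at most one arrow $b$ has $ab\in\cP$, and at most one arrow $c$ has $ca\in\cP$.
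\end{enumerate}
For a field $K$, let $A$ be the quotient of $KQ$ by all paths of positive length outside $\cP$. These are the monomial special multiserial algebras.

Let $\Gamma=(\Gamma_0,\Gamma_1,\mu,\mathfrak o)$ be a Brauer configuration, in the notation of \cite{GS1}. By an \emph{angle} we mean an occurrence in a polygon of a vertex $\alpha$ with $\val(\alpha)\mu(\alpha)>1$. The orientation orders the $\val(\alpha)$ angles at $\alpha$ cyclically. The quiver $Q$ of $\Lambda$ has the polygons as vertices, and each angle gives an arrow from its polygon to the polygon of its successor. The arrows at $\alpha$ form its special cycle.

Let $\cP$ consist of the paths which run along the special cycle of some $\alpha$ and have length between $1$ and $\val(\alpha)\mu(\alpha)-1$. By \cite[Propositions 3.2 and 3.3]{GS1}, the algebra $\Lambda$ is symmetric and $\Lambda/\soc\Lambda=A$. Hence the indecomposable $A$-modules are exactly the nonprojective indecomposable $\Lambda$-modules, and we work with $A$ from now on.

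\begin{Example}
Our first running example is an arbitrary Brauer graph, for which $A$ is a string algebra. The second is a single triangle whose three vertices have multiplicity $3$. It gives the wild algebra
\[
A=K[x,y,z]/(xy,yz,zx,x^3,y^3,z^3).
\]
\end{Example}

\subsection{Types and roots}

A \emph{type} $\beta=(t;\beta^1,\dots,\beta^n)$ consists of an integer $t\geq1$, its \emph{rank}, and $n\geq0$ partitions of $t$. Put
\begin{equation}\label{eq-pi}
\pi(\beta)=1+\frac12\Big((n-2)t^2-\sum_{j,k}(\beta^j_k)^2\Big).
\end{equation}
A \emph{flagged space} of type $\beta$ is a $t$-dimensional vector space with $n$ filtrations, where the subquotients of the $j$th filtration have dimensions $\beta^j_1,\beta^j_2,\dots$. Equivalently, it is a representation by injective maps of a star-shaped quiver with $n$ arms pointing to the centre. The Tits form takes the value $1-\pi(\beta)$ on its dimension vector.

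We call $\beta$ a \emph{root} if this dimension vector is a root, which can be decided by the usual reflection algorithm. A root is real if $\pi(\beta)=0$ and imaginary if $\pi(\beta)\geq1$. An indecomposable representation of the star which is nonzero at the centre has injective maps. So Kac's theorem takes the following form; compare \cite[Section 3]{HLR1}.

\begin{thm}[{\cite{K1,K2}}]\label{thm-star}
Over an algebraically closed field, an indecomposable flagged space of type $\beta$ exists if and only if $\beta$ is a root. The absolutely indecomposable ones over $\F_q$ are counted by a polynomial $\cK_\beta\in\Z[q]$. It is monic of degree $\pi(\beta)$ if $\beta$ is a root, and zero otherwise. It does not depend on the order in which the parts of each $\beta^j$ occur in the filtration.
\end{thm}

Every type of rank one is a real root. For $n\leq2$ there are no other roots.

\begin{lemma}\label{lem-roots}
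Let $\beta$ be a root.
\begin{enumerate}
\item Any type obtained from $\beta$ by splitting parts is a root.
\item Mark $k$ parts of $\beta$ which are equal to $1$. Let $\beta'$ be obtained from $2\beta$ by splitting the double of each marked part into $1+1$. Then $\pi(\beta')=4\pi(\beta)+k-3$. If $\beta$ is imaginary or $k\geq3$, then $\beta'$ is a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be an indecomposable flagged space of type $\beta$ over an algebraically closed field $K$. Refining its filtrations replaces the local algebra $\End X$ by a subalgebra, which is again local. This proves (1).

The formula in (2) follows from \eqref{eq-pi}. If $\beta$ is imaginary, then $2\beta$ is a root \cite[Proposition 5.5]{K3}, and (1) applies. Suppose that $k\geq3$. Let $L_1,\dots,L_k$ be the marked subquotients of $X$, and choose distinct lines $l_1,\dots,l_k$ in $K^2$. Refine the filtrations of $X\otimes K^2$ by the subspaces $L_j\otimes l_j\subset L_j\otimes K^2$. An endomorphism of the result is a $2\times2$ matrix over $\End X$. Since $\rad\End X$ acts as zero on each $L_j$, the reduction of this matrix modulo the radical preserves every $l_j$ and is therefore scalar. So the endomorphism algebra is local.
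\end{proof}

\subsection{Definition of diagrams}

To each vertex $i$ of $Q$ we attach two \emph{nodes} $i^+$ and $i^-$. The node $i^+$ has a \emph{leg} $a^+$ for each arrow $a$ starting at $i$. The node $i^-$ has a leg $b^-$ for each arrow $b$ ending at $i$. Let $\cP_{a^+}$ be the set of paths in $\cP$ with first arrow $a$, and $\cP_{b^-}$ the set of those with last arrow $b$. By (M), for every leg $\ell$ the set $\cP_\ell$ contains exactly one path of each length $1,\dots,|\cP_\ell|$.

\begin{definition}
A \emph{diagram} is a finite graph $G$, possibly with multiple edges, in which every vertex $v$ is assigned a node and a \emph{rank} $t_v\geq1$, and every edge is assigned a \emph{label} in $\cP$, subject to two conditions.
\begin{enumerate}
\item[D1.] An edge labelled by a path from $i$ to $j$ joins a vertex with node $i^+$ to a vertex with node $j^-$.
\item[D2.] If $\ell$ is a leg of the node of $v$, then at most $t_v$ edges at $v$ have their label in $\cP_\ell$.
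\end{enumerate}
\end{definition}

Vertices with nodes of the form $i^+$ are \emph{peaks}, and the others are \emph{deeps}. If D2 counts $e$ edges, we say that the leg $\ell$ of $v$ carries these edges and $t_v-e$ \emph{stubs}.

In a \emph{coloured diagram} the stubs also have colours. Only the number of stubs of each colour on each leg of each vertex is recorded. An ordinary diagram is regarded as coloured with a single colour. An isomorphism is a pair of bijections on vertices and edges which preserves incidence and all these data.

The \emph{type} $\beta(v)$ of a vertex has rank $t_v$ and one partition for each leg. This partition has a part $1$ for each edge on the leg. It also has one part for each colour on the leg, equal to the number of stubs of that colour.

The \emph{weight} of a diagram is $w=(t,s,m)$. Here $t_i$ and $s_i$ are the sums of the ranks of the vertices with nodes $i^+$ and $i^-$ respectively, and $m_p$ is the number of edges labelled $p$. Its \emph{dimension vector} is
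\[
d(w)=t+s+\sum_{p\in\cP}m_p\,\mathrm{int}(p),
\]
where $\mathrm{int}(p)\in\Z^{Q_0}$ counts the interior vertices of the path $p$ with multiplicity.

\subsection{Pruning and admissibility}

A \emph{rigid leaf} is a vertex which lies on exactly one edge and whose type is a real root. Suppose that a connected coloured diagram has at least three vertices and has a rigid leaf. We \emph{prune} it by deleting all rigid leaves simultaneously. Each deleted edge becomes a stub at its other end, on the same leg. The new stubs receive colours not used before. Two of them receive the same colour precisely when the two edges have the same label and the two leaves have the same rank and the same coloured stubs.

Repeating this step as long as possible turns a connected diagram $G$ into a connected coloured diagram $G^\flat$, its \emph{core}. A core with at least three vertices has no rigid leaf.

\begin{definition}
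A connected diagram $G$ is \emph{admissible} if the type of every vertex of $G^\flat$ is a root. In that case we put
\[
\pi(G)=b_1(G)+\sum_{v\in G^\flat}\pi(\beta(v)),
\]
where $b_1$ is the first Betti number and the types are taken in $G^\flat$.
\end{definition}

An admissible diagram without edges is a single vertex of rank one. So an admissible diagram of total dimension at least two has $m\neq0$.

\begin{Example}
In the first example each node has at most two legs, so all roots have rank one. The admissible diagrams are therefore the lines and cycles with vertices of rank one. The lines are the strings, and the cycles are the powers of bands.

In the second example, join a deep of rank two to three peaks of rank one by edges labelled $x,y,z$. The core is a single vertex whose type $(2;11,11,11)$ is a real root, so the diagram is admissible. Now attach a fourth peak of rank one by another edge labelled $x$. The type of the deep is unchanged before pruning. After pruning it is $(2;2,11,11)$, which is not a root. So the larger diagram is not admissible.
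\end{Example}

\section{Modules and flag systems}\label{sec-flags}

In this section we show that a module without simple direct summands is determined by certain filtrations of its top and its socle, together with isomorphisms between their subquotients.

\subsection{Definition of flag systems}

\begin{definition}
A \emph{flag system} over $K$ consists of the following data.
\begin{enumerate}
\item For each node $i^+$, a finite dimensional space $T_i$ and, for each of its legs $a^+$, a filtration $0=F^a_{-1}\subseteq F^a_0\subseteq\dots\subseteq F^a_L=T_i$, where $L=|\cP_{a^+}|$.
\item For each node $j^-$, a finite dimensional space $S_j$ and, for each of its legs $b^-$, a filtration $S_j=R^b_0\supseteq R^b_1\supseteq\dots\supseteq R^b_{L+1}=0$, where $L=|\cP_{b^-}|$.
\item For each $p\in\cP_{a^+}\cap\cP_{b^-}$ of length $k$, an isomorphism
$\varphi_p\colon F^a_k/F^a_{k-1}\to R^b_k/R^b_{k+1}$.
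\end{enumerate}
Morphisms are families of linear maps which preserve the filtrations and commute with the $\varphi_p$. The \emph{weight} is $(t,s,m)$, where $t_i=\dim T_i$, $s_j=\dim S_j$ and $m_p$ is the rank of $\varphi_p$.
\end{definition}

We call a flag system \emph{reduced} if $\bigcap_aF^a_0=0$ in every $T_i$ and $\sum_bR^b_1=S_j$ for every $j$. A line in $\bigcap_aF^a_0$, together with any complement, gives a direct sum decomposition. So does a hyperplane containing $\sum_bR^b_1$. It follows that an indecomposable flag system is reduced if and only if $m\neq0$.

\subsection{The flag system of a module}

Let $M$ be an $A$-module without simple direct summands, so that $\soc M\subseteq\rad M$. Put $T_i=(M/\rad M)e_i$ and $S_j=(\soc M)e_j$. For a path $p\in\cP_{a^+}\cap\cP_{b^-}$ of length $k$ starting at $i$, define
\[
F^a_{k-1}=\text{the image in $T_i$ of }\{x\in Me_i\mid xp=0\},
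\qquad R^b_k=\soc M\cap Mp .
\]
Condition (M) shows that $F^a_k$ is the image of $M(p)=\{x\in Me_i\mid xp\in\soc M\}$, and that $R^b_{k+1}=\soc M\cap(\rad M)p$.

The map $x\mapsto xp$ sends $M(p)$ onto $R^b_k$. We have $xp\in R^b_{k+1}$ if and only if $(x-y)p=0$ for some $y\in(\rad M)e_i$, that is, if and only if the image of $x$ lies in $F^a_{k-1}$. Hence this map induces an isomorphism $\varphi_p$. We obtain a flag system $\Phi M$ which is functorial in $M$, and we call its weight the \emph{weight} of $M$.

The following lemma says that lifts from the top can be chosen independently for the different arrows.

\begin{lemma}\label{lem-lift}
Let $N$ be an $A$-module and $y_0\in Ne_i$. For each arrow $a$ starting at $i$, let $y_a\in Ne_i$ be congruent to $y_0$ modulo $\rad N$. Then there is a $y\in Ne_i$, congruent to $y_0$, with $ya=y_aa$ for all $a$.
\end{lemma}

\begin{proof}
Write $y_a-y_0=\sum_cy_{a,c}\,c$, where $c$ runs over the arrows ending at $i$. Let $r_a$ be the term with $ca\in\cP$, or zero if there is none. By (M), we have $r_aa=(y_a-y_0)a$ and $r_aa'=0$ for $a'\neq a$. Take $y=y_0+\sum_ar_a$.
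\end{proof}

\begin{prop}\label{prop-flags}
The functor $\Phi$ is full. It induces a bijection between the isomorphism classes of $A$-modules without simple direct summands and those of reduced flag systems, and the kernel of $\End M\to\End\Phi M$ is nilpotent. A module of weight $w$ has dimension vector $d(w)$.
\end{prop}

\begin{proof}
We first check that $\Phi M$ is reduced. By Lemma~\ref{lem-lift}, an element of $\bigcap_aF_0^a$ has a lift in $\soc M\subseteq\rad M$, so it is zero. An element of $S_j$ can be written as $\sum_by_bb$. By (M), each arrow annihilates all but at most one of these terms. So every term lies in $\soc M$, and hence in $R_1^b$.

Next, let $X$ be a reduced flag system. For each leg $a^+$ of $i^+$, choose a splitting
\[
T_i=F^a_0\oplus\bigoplus_{p\in\cP_{a^+}}T_p
\]
of its filtration. For $p=a_1\cdots a_k\in\cP$, choose a linear lift $\tilde\varphi_p\colon T_p\to R^{a_k}_k$ of $\varphi_p$. For $0<r<k$, take a copy $T_p^{(r)}$ of $T_p$, placed at the end vertex of $a_r$. Put
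\[
M_X=\bigoplus_iT_i\ \oplus\ \bigoplus_{p,\,r}T_p^{(r)}\ \oplus\ \bigoplus_jS_j .
\]
For $x\in T_p$, write $x^{(r)}$ for its copies, and put $x^{(0)}=x$ and $x^{(k)}=\tilde\varphi_p(x)$. Define
\[
x^{(r)}a_{r+1}=x^{(r+1)}\quad(0\leq r<k),\qquad F^a_0\,a=0 .
\]
For $0<r<k$ let all other arrows annihilate $x^{(r)}$, and let all arrows annihilate the $S_j$.

To compute the action of a path $u$ of positive length, decompose $T_i$ according to the first arrow of $u$. Then $u$ is injective on the sum of the spaces $T_p^{(r)}$, $r\geq0$, for which $u=a_{r+1}a_{r+2}\cdots$ is a subpath of $p$, and it annihilates the other summands. Here we use that the subspaces $\tilde\varphi_p(T_p)$, $p\in\cP_{b^-}$, split the filtration of $R_1^b$. In particular $M_X$ is an $A$-module. As $X$ is reduced, the top of $M_X$ is $\bigoplus T_i$ and its socle is $\bigoplus S_j$, which lies in the radical. The same description of kernels and images gives $\Phi M_X=X$. The dimension vector of $M_X$ is $d(w)$, where $w$ is the weight of $X$.

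Now let $N$ have no simple direct summands, and let $(f,g)\colon X\to\Phi N$ be a morphism, with $f$ defined on the $T_i$ and $g$ on the $S_j$. We lift it to $M_X$. Let $p\in\cP_{a^+}$ and $x\in T_p$. Then $f(x)$ has a lift $y\in N(p)$, and $yp\equiv g\tilde\varphi_p(x)$ modulo $(\rad N)p$. After changing $y$ by an element of $\rad N$, we have $yp=g\tilde\varphi_p(x)$. For $x\in F^a_0$, the element $f(x)$ has a lift annihilated by $a$.

Making these choices on a basis gives a linear lift $f_a\colon T_i\to Ne_i$ of $f$ for each $a$. By Lemma~\ref{lem-lift}, applied to a basis of $T_i$, there is a single linear lift $\tilde f$ with $\tilde f(x)a=f_a(x)a$ for all $x$ and $a$. Define $h\colon M_X\to N$ as $\tilde f$ on the $T_i$, as $g$ on the $S_j$, and by $h(x^{(r)})=\tilde f(x)a_1\cdots a_r$. Our choices and (M) show that $h$ is a homomorphism, and $\Phi h=(f,g)$.

Apply this to the identity of $X=\Phi N$. The resulting map $M_X\to N$ is surjective on tops and injective on socles, so it is an isomorphism. Thus every $N$ is of the form $M_X$, which proves fullness and the bijection. Finally, an endomorphism of $M$ annihilated by $\Phi$ has image in $\rad M$, and such endomorphisms form a nilpotent ideal.
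\end{proof}

In particular, the nonsimple absolutely indecomposable $A$-modules over $\F_q$ correspond bijectively to the absolutely indecomposable flag systems with $m\neq0$. We write $N_w(q)$ for the number of absolutely indecomposable flag systems of weight $w$ over $\F_q$.

\section{Counting indecomposable modules}\label{sec-count}

In this section we express $N_w$ as a sum over connected diagrams. We write $\avg$ for the average over a finite group, and we use \cite[Chapters I and II]{Mac} for symmetric functions and Hall numbers.

\subsection{The polynomial of a diagram}

Let $v$ be a vertex of a coloured diagram. The permutations of the edges at $v$ which preserve labels form a product $\Sigma_v$ of symmetric groups. For a Young subgroup $Y\subseteq\Sigma_v$, let $\beta(v)/Y$ be the type obtained by fusing the parts $1$ in each $Y$-orbit into a single part. The permutation characters on the cosets of Young subgroups, taken up to conjugacy, form a basis of the character ring of $\Sigma_v$. So there is a unique class function $\chi_v\colon\Sigma_v\to\Z[q]$ with
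\begin{equation}\label{eq-chi}
\avg_{\tau\in Y}\chi_v(\tau;q)=\cK_{\beta(v)/Y}(q)\qquad\text{for all Young subgroups }Y.
\end{equation}

For an automorphism $\sigma$ of a coloured diagram $G$, put
\[
\chi_G(\sigma)=\prod_v\chi_v(\sigma^{r_v};q^{r_v}).
\]
Here $v$ runs over representatives of the $\sigma$-orbits of vertices, and $r_v$ is the length of the orbit. For connected $G$ define
\[
c_G(q)=\avg_{\sigma\in\Aut G}\ \det\big(q-\sigma\mid H_1(G,\Q)\big)\,\chi_G(\sigma).
\]
If $\Aut G$ is trivial, this is $(q-1)^{b_1(G)}\prod_v\cK_{\beta(v)}(q)$.

\begin{thm}\label{thm-count}
For every weight $w$ and every prime power $q$ we have $N_w(q)=\sum_Gc_G(q)$, where $G$ runs over the connected diagrams of weight $w$. This sum lies in $\Z[q]$.
\end{thm}

\subsection{Generating series}

The coefficients of our series are rational-valued functions of the prime power $q$. The operator $\psi_r$ replaces $q$ and every variable by its $r$th power, and $\Exp f=\exp\sum_{r\geq1}\psi_r(f)/r$.

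We need the following result, stated in this generality in \cite[Section 1]{Moz}. Consider additive categories over finite fields which have finite dimensional Hom spaces and split idempotents and satisfy Galois descent. Suppose that objects have an additive class in a lattice, compatible with field extension, and that each class contains finitely many objects. If $N_w$ counts the absolutely indecomposable objects of class $w$, then
\begin{equation}\label{eq-nil}
\sum_{(X,\theta)}\frac{z^{\mathrm{class}(X)}}{|\Aut(X,\theta)|}=\Exp\Big(\frac1{q-1}\sum_wN_wz^w\Big).
\end{equation}
The sum on the left is over the isomorphism classes of objects with a nilpotent endomorphism. Flag systems satisfy these hypotheses, and so do vector spaces with $n$ filtrations of fixed length.

For a partition $\lambda$, let $V_\lambda$ be the nilpotent $\F_q[\theta]$-module of Jordan type $\lambda$, and put $\gamma_\lambda=|\Aut V_\lambda|$. Let $H_\lambda(\x)$ be the series in which the coefficient of $x_1^{n_1}x_2^{n_2}\cdots$ is the number of filtrations of $V_\lambda$ by submodules with subquotients of dimensions $n_1,n_2,\dots$. It is symmetric because the Hall algebra is commutative; it is the modified Hall--Littlewood function. Directly from the definition,
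\begin{equation}\label{eq-coprod}
H_\lambda(\x_0\cup\dots\cup\x_L)=\sum_{\rho_0,\dots,\rho_L}g^\lambda_{\rho_0,\dots,\rho_L}\,H_{\rho_0}(\x_0)\cdots H_{\rho_L}(\x_L),
\end{equation}
where $g^\lambda_{\rho_0,\dots,\rho_L}$ counts the filtrations with subquotients $V_{\rho_0},\dots,V_{\rho_L}$.

Write $\ms_\rho$ for the monomial symmetric functions. Applying \eqref{eq-nil} to spaces with $n$ filtrations gives an identity of \cite{HLR1}:
\begin{equation}\label{eq-star}
\sum_\lambda\frac{z^{|\lambda|}}{\gamma_\lambda}\prod_{j=1}^nH_\lambda(\x_j)
=\Exp\Big(\frac1{q-1}\sum_{\beta=(t;\beta^1,\dots,\beta^n)}\cK_\beta\,z^t\prod_{j=1}^n\ms_{\beta^j}(\x_j)\Big).
\end{equation}

Let $\sigma$ be a permutation of a finite set $E$ with cycle lengths $l_1,l_2,\dots$. Write $\ps_\sigma$ for the product of the power sums of degrees $l_1,l_2,\dots$, and put
\[
D(\sigma|E)=\prod_i(q^{l_i}-1)=\det(q-\sigma\mid\Q^E).
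\]
Define a bilinear form on symmetric functions by
\begin{equation}\label{eq-form}
\langle\ps_\sigma,\ps_{\sigma'}\rangle=D(\sigma|E)\cdot\#\{\text{bijections }f\colon E\to E'\mid f\sigma=\sigma'f\}.
\end{equation}
For $n=2$ and $z=1$, the right side of \eqref{eq-star} is $\Exp\big(\sum_{i,j}x_iy_j/(q-1)\big)$, which is the reproducing kernel of this form. In each degree the number of functions $H_\lambda$ is the dimension of the space of symmetric functions. Therefore they form a basis, and
\begin{equation}\label{eq-orth}
\langle H_\lambda,H_\rho\rangle=\delta_{\lambda\rho}\,\gamma_\lambda .
\end{equation}

Finally we recall P\'olya's exponential formula. Suppose that each object $u$ of a groupoid has a finite automorphism group and a class function $f(u,-)$ on it. For a finite family $U$ of objects and $\sigma\in\Aut U$, put $f(U,\sigma)=\prod_u\psi_{r_u}f(u,\sigma^{r_u})$, with one factor for each orbit of $\sigma$ on the members of $U$. Whenever the sums converge formally,
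\begin{equation}\label{eq-polya}
\sum_U\ \avg_{\sigma\in\Aut U}f(U,\sigma)=\Exp\Big(\sum_u\ \avg_{\tau\in\Aut u}f(u,\tau)\Big),
\end{equation}
with both sums taken over isomorphism classes. Indeed, $\Aut U$ is a product of wreath products. Once the permutation of the members is fixed, the elements $\sigma^{r_u}\in\Aut u$ are independent and uniformly distributed. So \eqref{eq-polya} reduces to the generating series of the cycle indices of the symmetric groups.

\subsection{Proof of Theorem~\ref{thm-count}}

Take a variable $z_\nu$ for each node $\nu$ and a variable $z_p$ for each $p\in\cP$, so that monomials $z^w$ record weights. Let $Z$ be the left side of \eqref{eq-nil} for flag systems.

A pair $(X,\theta)$ consists of a module $V_{\lambda_\nu}$ at each node, a filtration by submodules for each leg, and a module isomorphism for each $p$. Let $\rho_p$ be the Jordan type of the two subquotients matched by $\varphi_p$. Let $\kappa_\ell$ be the Jordan type of the unmatched subquotient on the leg $\ell$. The orbit--stabilizer formula gives
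\[
Z=\sum_{\lambda,\rho,\kappa}\ \prod_\nu\Big(\frac{z_\nu^{|\lambda_\nu|}}{\gamma_{\lambda_\nu}}\prod_{\ell\text{ leg of }\nu}g^{\lambda_\nu}_{\kappa_\ell,(\rho_p)_{p\in\cP_\ell}}\Big)\prod_pz_p^{|\rho_p|}\gamma_{\rho_p}.
\]
Take an alphabet $\x_p$ for each $p$, and put $\x_\ell=\{1\}\cup\bigcup_{p\in\cP_\ell}\x_p$. Define
\[
\Omega^\pm=\prod_{i\in Q_0}\ \sum_\lambda\frac{z_{i^\pm}^{|\lambda|}}{\gamma_\lambda}\prod_{\ell\text{ leg of }i^\pm}H_\lambda(\x_\ell).
\]
On functions of all the alphabets $\x_p$ we use the product of the forms \eqref{eq-form}, multiplied by $z_p^k$ in degree $k$ in $\x_p$. Since $H_\kappa(1)=1$, equations \eqref{eq-coprod} and \eqref{eq-orth} yield
\[
Z=\langle\Omega^+,\Omega^-\rangle .
\]

We now compute this pairing in the basis of power sums. Regard a single peak $v$, with its labelled edges left dangling, as an object with automorphism group $\Sigma_v$. For $\tau\in\Sigma_v$, form $\ps_\tau$ using the alphabet $\x_p$ for the edges labelled $p$. The coefficient of $\prod_p\ms_{\rho_p}(\x_p)$ in $\avg_\tau\chi_v(\tau)\ps_\tau$ is the average of $\chi_v$ over the Young subgroup of shape $(\rho_p)$. Hence \eqref{eq-chi} and \eqref{eq-star} give
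\begin{equation}\label{eq-omega}
\Omega^+=\Exp\Big(\sum_v\ \avg_{\tau\in\Sigma_v}\frac{z_{\nu(v)}^{t_v}\,\chi_v(\tau)\,\ps_\tau}{q-1}\Big),
\end{equation}
where $\nu(v)$ is the node of $v$. The same formula with deeps gives $\Omega^-$. By \eqref{eq-polya}, $\Omega^+$ is a sum over families $U$ of peaks, averaged over $\sigma\in\Aut U$. The denominators in a term multiply to $D(\sigma|U)$. Likewise $\Omega^-$ is a sum over families $U'$ of deeps, averaged over $\sigma'\in\Aut U'$.

A bijection between the edges of $U$ and those of $U'$ which preserves labels is the same as a diagram with peaks $U$ and deeps $U'$. The group $\Aut U\times\Aut U'$ acts on these bijections. Its orbits are the isomorphism classes of such diagrams, and its stabilizers are their automorphism groups. By \eqref{eq-form}, the pairing counts the bijections fixed by $(\sigma,\sigma')$. Therefore
\[
Z=\sum_Gz^{w(G)}\avg_{\sigma\in\Aut G}\frac{D(\sigma|E_G)}{D(\sigma|V_G)}\,\chi_G(\sigma),
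\]
where $G$ runs over all diagrams, with vertex set $V_G$ and edge set $E_G$.

The expression being averaged is multiplicative over orbits of connected components, in the sense required by \eqref{eq-polya}. For connected $G$, orienting the edges from peaks to deeps gives an equivariant exact sequence
\[
0\to H_1(G,\Q)\to\Q^{E_G}\to\Q^{V_G}\to\Q\to0 .
\]
So $D(\sigma|E_G)/D(\sigma|V_G)=\det(q-\sigma\mid H_1(G,\Q))/(q-1)$. A second application of \eqref{eq-polya} gives
\[
Z=\Exp\Big(\frac1{q-1}\sum_{G\text{ connected}}c_G\,z^{w(G)}\Big).
\]
Comparison with \eqref{eq-nil} proves the formula for $N_w$.

It remains to prove integrality. The computation from \eqref{eq-omega} onwards is valid with $q$ an indeterminate. The argument of $\Exp$ in \eqref{eq-omega} has coefficients in $\Z((q^{-1}))$ in the monomial basis. Integrality over this ring is preserved by $\Exp$ and its inverse. It is also preserved by the form \eqref{eq-form}, which is the Hall inner product composed with the plethystic substitution $\x\mapsto(q-1)\x$. Hence $\sum_Gc_G\in\Z((q^{-1}))\cap\Q[q]=\Z[q]$. \qed

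\begin{Example}\label{ex-count}
In the first example, a line has $c_G=1$. The automorphisms of a cycle are rotations, so a cycle has $c_G=q-1$. The $n$th power of a band thus accounts for the $q-1$ band modules defined by invertible Jordan blocks of size $n$.

In the second example, take total dimension three. A peak and a deep of rank one, joined by one edge of length two and possibly further edges of length one, contribute $3\big(1+2(q-1)+(q-1)^2\big)=3q^2$. A peak of rank one and a deep of rank two contribute $(q-1)^2$. A peak and two deeps of rank one contribute $3(q-1)+3$. Adding the duals of the last two cases, we find $5q^2+2q+2$ absolutely indecomposable modules.
\end{Example}

\section{Kac's theorem for Brauer configuration algebras}\label{sec-kac}

In this section we find the leading term of $N_w$ and prove the results of the introduction.

\subsection{The leading term of a diagram}

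\begin{lemma}\label{lem-prune}
For every connected diagram $G$ we have $c_G=c_{G^\flat}$.
\end{lemma}

\begin{proof}
Let $G'$ arise from a coloured diagram $G$ by one pruning step. Then $H_1(G,\Q)=H_1(G',\Q)$. A deleted leaf $u$ has $\Sigma_u=1$ and $\chi_u=\cK_{\beta(u)}=1$.

For a remaining vertex $v$, let $Y_v\subseteq\Sigma_v$ be the Young subgroup which permutes the deleted edges at $v$ within each new colour. Let $\Sigma'_v$ and $\chi'_v$ be the group and the class function of $v$ in $G'$. Then
\[
\chi'_v(\tau)=\avg_{\eta\in Y_v}\chi_v(\tau\eta)\qquad(\tau\in\Sigma'_v),
\]
because both sides have the same average over every Young subgroup of $\Sigma'_v$, by \eqref{eq-chi}.

An automorphism $\sigma$ of $G$ is the same as an automorphism $\sigma'$ of $G'$ together with, for each $v$, a colour preserving bijection from the deleted edges at $v$ to those at $\sigma'v$. Fix $\sigma'$ and choose these bijections uniformly. If $v$ has orbit length $r$, then $\sigma^r$ acts on the edges at $v$ as $(\sigma')^r\eta$ with $\eta$ uniform in $Y_v$. The elements $\eta$ for different orbits are independent. So the average of $\chi_G(\sigma)$ over the lifts of $\sigma'$ is $\chi_{G'}(\sigma')$, and $c_G=c_{G'}$.
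\end{proof}

\begin{lemma}\label{lem-chi}
If $\beta(v)$ is not a root, then $\chi_v=0$. If it is a root, then
\[
\chi_v(\tau;q)=\sgn(\tau)\,q^{\pi(\beta(v))}+\text{terms of lower degree}.
\]
\end{lemma}

\begin{proof}
If $\beta(v)$ is not a root, then no $\beta(v)/Y$ is a root, by Lemma~\ref{lem-roots}(1). So all the averages \eqref{eq-chi} vanish.

Suppose that $\beta(v)$ is a root. By \eqref{eq-pi}, we have $\pi(\beta(v)/Y)<\pi(\beta(v))$ for $Y\neq1$. Hence $\chi_v$ has degree at most $\pi(\beta(v))$. By Theorem~\ref{thm-star}, its coefficient in that degree has average $1$ on the trivial subgroup and $0$ on all other Young subgroups. These are the averages of the sign character.
\end{proof}

By these two lemmas, $c_G=0$ unless $G$ is admissible. For admissible $G$,
\begin{equation}\label{eq-lead}
c_G=\Big(\avg_{\sigma\in\Aut G^\flat}\varepsilon(\sigma)\Big)q^{\pi(G)}+\text{terms of lower degree},
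\end{equation}
where $\varepsilon(\sigma)$ is the product, over the orbits of vertices of $G^\flat$, of the signs of the elements $\sigma^{r_v}\in\Sigma_v$. This average can vanish, and then the lower terms may cancel against other diagrams.

\subsection{Maximal diagrams}

Call an admissible diagram $G$ \emph{maximal} if $\pi(G)$ is as large as possible among the admissible diagrams of the same weight. We show that for such diagrams the signs in \eqref{eq-lead} are trivial.

\begin{prop}\label{prop-max}
Let $G$ be maximal and $\sigma\in\Aut G^\flat$. Then every vertex moved by $\sigma$ lies on exactly two edges of $G^\flat$, and $\varepsilon(\sigma)=1$.
\end{prop}

\begin{proof}
Suppose that $\sigma v\neq v$. Let $\beta$ be the type of $v$ in $G^\flat$, and let $k\geq1$ be the number of edges of $G^\flat$ at $v$. The vertices $v$ and $\sigma v$ have the same node, so they are not adjacent. Hence $G^\flat$ has at least three vertices and no rigid leaf. Assume that $k\neq2$. Then $\beta$ is imaginary or $k\geq3$.

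Form a diagram $\widehat G$ from $G$ by identifying $v$ and $\sigma v$ to one vertex of rank $2t_v$. It is connected, it has the same weight as $G$, and $b_1(\widehat G)=b_1(G)+1$.

We claim that this identification commutes with each pruning step. The vertices $v$ and $\sigma v$ are never deleted from $G$. The new vertex always lies on at least two edges, so it is never deleted either. All other vertices have the same number of edges and the same type on both sides. Whenever a step is applied to $G$, at least four vertices are present, so at least three are present after the identification and the step applies there too. This proves the claim. The process stops at the same stage on both sides, since no rigid leaves remain.

Thus the core of $\widehat G$ is obtained from $G^\flat$ by identifying $v$ and $\sigma v$. These two vertices have the same coloured stubs. So the new vertex has the type $\beta'$ of Lemma~\ref{lem-roots}(2), where the marked parts are the $k$ edges. By that lemma, $\widehat G$ is admissible and
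\[
\pi(\widehat G)-\pi(G)=1+\pi(\beta')-2\pi(\beta)=2\pi(\beta)+k-2>0 .
\]
This contradicts maximality. Hence $k=2$.

Now let $\sigma$ act on the set of pairs consisting of a vertex of $G^\flat$ and an edge at that vertex. Separating peaks from deeps identifies this set with two copies of the edge set, so $\sigma$ acts as an even permutation. On the other hand, the orbit of a vertex with $k$ edges and orbit length $r$ contributes $(-1)^{(r-1)k}\sgn(\sigma^r)$ to this sign, where $\sigma^r$ is taken in $\Sigma_v$. We have shown that $r=1$ or $k=2$. Therefore $\varepsilon(\sigma)=1$.
\end{proof}

\begin{thm}\label{thm-lead}
Let $W$ be a finite set of weights and put $N_W=\sum_{w\in W}N_w$. Then $N_W=\sum_Gc_G$, where $G$ runs over the admissible diagrams with weight in $W$. If there is such a diagram, then the degree of $N_W$ is the maximum of $\pi(G)$, and its leading coefficient is the number of diagrams attaining this maximum.
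\end{thm}

\begin{proof}
The formula follows from Theorem~\ref{thm-count}, since $c_G=0$ for the other connected diagrams. By \eqref{eq-lead} we have $\deg c_G\leq\pi(G)$. A diagram attaining the maximum is maximal, so by Proposition~\ref{prop-max} its polynomial $c_G$ is monic of degree $\pi(G)$.
\end{proof}

Let $W_d$ be the set of weights with $m\neq0$ and $d(w)=d$. Theorem B follows from Proposition~\ref{prop-flags} and Theorems~\ref{thm-count} and~\ref{thm-lead}, with $N_d=N_{W_d}$.

\subsection{Algebraically closed fields}

Let $K$ be algebraically closed and let $W\subseteq W_d$. The group $\GL_d=\prod_i\GL_{d_i}$, of dimension $g$, acts on the variety of $A$-modules of dimension vector $d$. The indecomposable modules with weight in $W$ and endomorphism algebra of dimension $e$ form a constructible set $\mathcal M_e$, in which all orbits have dimension $g-e$.

A \emph{family} is an irreducible component $\mathcal F$ of some $\mathcal M_e$. Its \emph{number of parameters} is $\dim\mathcal F-(g-e)$. As in \cite{K2,KR}, the number of parameters of all these modules is the maximum over the families.

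\begin{thm}\label{thm-geom}
An indecomposable $A$-module with weight in $W$ exists if and only if an admissible diagram with weight in $W$ exists. In that case the number of parameters is $\deg N_W$, and the number of families with this many parameters is the leading coefficient of $N_W$.
\end{thm}

\begin{proof}
Let $\mathcal I$ be the set of pairs $(M,\theta)$, where $M$ is a geometrically indecomposable point of the module scheme with weight in $W$ and $\theta$ is a nilpotent endomorphism of $M$. This is a constructible subset of a scheme of finite type over $\Z$. Indeed, the weight is determined by ranks of matrices, and the decomposable modules form a constructible set by Chevalley's theorem.

Over $K$, the fibre of $\mathcal I$ above $M\in\mathcal M_e$ is the vector space $\rad\End M$, of dimension $e-1$. So the preimage of a family with $r$ parameters has dimension $r+g-1$, and it has exactly one component of that dimension. It therefore suffices to determine the dimension of $\mathcal I_K$ and the number of its components of top dimension.

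An absolutely indecomposable module over $\F_q$ has $|\Aut M|=(q-1)\,|\rad\End M|$. Hence
\[
|\mathcal I(\F_q)|=N_W(q)\,\frac{|\GL_d(\F_q)|}{q-1},
\]
and the last factor is monic of degree $g-1$. If $N_W=0$, then $\mathcal I$ has no points over finite fields and is empty. Otherwise, apply the Lang--Weil estimates \cite{LW} over finite fields over which all components are defined. They show that, over the algebraic closure of any finite field, $\mathcal I$ has dimension $\deg N_W+g-1$ and the number of its components of top dimension is the leading coefficient of $N_W$.

These two invariants do not change under extension of algebraically closed fields. Their values in characteristic zero agree with those in almost all positive characteristics \cite[\S9]{EGA}. So they are the same for every $K$. By Theorem~\ref{thm-lead}, we have $N_W\neq0$ exactly when an admissible diagram exists.
\end{proof}

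Theorem A is the case $W=W_d$ of Theorems~\ref{thm-lead} and~\ref{thm-geom}. In particular, there are finitely many indecomposable $A$-modules of dimension vector $d$ if and only if all admissible diagrams of this dimension vector have $\pi(G)=0$. In that case there are as many modules as diagrams, just as for strings.

\begin{Example}
In the second example, the three-dimensional indecomposable modules depend on two parameters and have five families with two parameters. Two of the five diagrams have a vertex of rank one and a vertex of rank two, joined by $x,y,z$. The other three have two vertices of rank one, joined by $x^2,y,z$, by $x,y^2,z$ or by $x,y,z^2$.
\end{Example}

\subsection{A fundamental region}

For many weights the answer is given by a quadratic form, as it is for quivers. A weight $w$ has at most one diagram $G_w$ in which no two vertices have the same node. Let $n_v$ be the number of legs of a vertex $v$ of $G_w$, and let $f_\ell$ be the number of stubs on the leg $\ell$.

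\begin{prop}
Suppose that $G_w$ exists and is connected. Suppose also that at each vertex $v$ the largest parts of the $n_v$ partitions of $\beta(v)$ have sum less than $(n_v-2)t_v$. Then the indecomposable modules of weight $w$ depend on
\[
1+\frac12\sum_v(n_v-2)t_v^2-\frac12\sum_\ell f_\ell^2
\]
parameters, and exactly one family has this many parameters.
\end{prop}

\begin{proof}
The inequality says that each $\beta(v)$ lies in the fundamental region of its star and has negative Tits form. So it is an imaginary root. Hence $G_w$ is its own core and is admissible, and \eqref{eq-pi} shows that $\pi(G_w)$ is the displayed number.

Let $G$ be another admissible diagram of weight $w$. The quantity
\[
1+|E_G|+\sum_u\big(\pi(\beta(u))-1\big)
\]
does not increase under pruning, and on the core it equals $\pi(G)$. Before pruning, the types of the vertices of $G$ with the same node as $v$ add up to $\beta(v)$, once zero parts are inserted. By a lemma of Kac \cite[Section 3]{KR}, if a vector in the fundamental region has negative Tits form and is a sum of at least two nonzero dimension vectors, then its Tits form is less than the sum of theirs. Some node occurs at least twice in $G$, so $\pi(G)<\pi(G_w)$. Now apply Theorems~\ref{thm-lead} and~\ref{thm-geom}.
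\end{proof}

\subsection{Orientation and positivity}

\begin{proof}[Proof of Corollary C]
Fix $\Gamma_0$, $\Gamma_1$ and $\mu$. For any orientation, exactly one arrow leaves each angle and exactly one arrow enters it. So the legs of the nodes $V^+$ and $V^-$ of a polygon $V$ are both indexed by the angles of $V$.

Consider the paths in $\cP$ which start at an angle $x$ and end at an angle $y$. There are none unless $x$ and $y$ lie at the same vertex $\alpha$. In that case there are $\mu(\alpha)$ of them if $x\neq y$, and $\mu(\alpha)-1$ if $x=y$. These numbers do not involve the orientation. Hence for any two orientations there is a bijection between the sets $\cP$ which preserves both legs of every path.

Diagrams, their types and the polynomials $c_G$ depend only on this incidence between paths and legs. By Theorem~\ref{thm-count}, the finite sum $\sum_{m\neq0}N_{(t,s,m)}$ is therefore the same for both orientations. By Proposition~\ref{prop-flags}, it counts the absolutely indecomposable $\Lambda$-modules with top $t$ and socle $s$ which are neither simple nor projective. The simple and the indecomposable projective modules contribute equally for all orientations, since each has its simple top isomorphic to its socle.
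\end{proof}

Kac's positivity conjecture, proved for quivers in \cite{HLR2}, does not extend to Brauer configuration algebras.

\begin{Example}\label{ex-neg}
Let $\Gamma$ have polygons $U,V_1,V_2,U',U''$ and ten vertices $\alpha_{j,k}$, for $j=1,2$ and $k=1,\dots,5$. Give each $\alpha_{j,k}$ multiplicity one and successor sequence $U<V_j<U'<U''$. Let $d$ be $0$ at $U''$ and $1$ at the other polygons.

In a connected diagram of dimension vector $d$, all ranks are one, there are no nontrivial automorphisms, $U$ is a peak and $U'$ is a deep. At least one $V_j$ is the interior vertex of an edge from $U$ to $U'$. If both are, we obtain $25$ cycles. If only one is, there are $10$ choices for that edge. The other $V_j$ is then a deep joined to $U$ or a peak joined to $U'$, by a nonempty subset of five possible edges. Therefore
\[
N_d=25(q-1)+20\,\frac{q^5-1}{q-1}=20q^4+20q^3+20q^2+45q-5 .
\]
\end{Example}

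\end{document}
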